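\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainresult}{Main result}
\newtheorem*{Schoolmannstheorem}{Schoolmann's theorem}

\newcommand{\Dext}{\mathcal{D}_{\infty}^{ext}(\lambda)}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Partial sums of general Dirichlet series]{On partial sums of general Dirichlet series and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We give a short proof of Schoolmann's estimate for the partial sum operator $S_N$ on the space of somewhere convergent Dirichlet series $\sum a_n e^{-\lambda_n s}$ whose sum extends to a bounded holomorphic function on $[Re>0]$. For every frequency $\lambda$ we obtain $\|S_N\|\le e+\log\big(\lambda_{N+1}/(\lambda_{N+1}-\lambda_N)\big)$. A reflection joins the partial sum and the remainder into one bounded harmonic function, and the estimate follows from the maximum principle and Cauchy's inequality. The proof needs no Perron or convolution formula, no Fourier inversion and no summation method.
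\end{abstract}

\maketitle

\section{Introduction}

By a frequency we mean an unbounded sequence $\lambda=(\lambda_n)$ with $0\le\lambda_1<\lambda_2<\cdots$, and by a $\lambda$-Dirichlet series an expression $D=\sum a_n e^{-\lambda_n s}$ with complex coefficients. The model cases are $\lambda=(\log n)$, which gives ordinary Dirichlet series, and $\lambda=(0,1,2,\ldots)$, which gives power series in $e^{-s}$. We write $D\in\Dext$ if $D$ converges somewhere and its sum extends to a bounded holomorphic function $f$ on $[Re>0]$. In this case $\|D\|_\infty:=\sup_{[Re>0]}|f|$.

One says that $\lambda$ satisfies Bohr's theorem if all such series converge uniformly on each half plane $[Re>\varepsilon]$, $\varepsilon>0$. Bohr \cite{Bohr} established this under the condition
\begin{equation}\tag{$BC$}
\exists~l,C>0~\forall~n\colon\quad \lambda_{n+1}-\lambda_n\ge Ce^{-l\lambda_n},
\end{equation}
and Landau \cite{Landau} under the weaker condition
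\begin{equation}\tag{$LC$}
\forall~\delta>0~\exists~C>0~\forall~n\colon\quad \lambda_{n+1}-\lambda_n\ge Ce^{-e^{\delta\lambda_n}}.
\end{equation}
The corresponding quantitative problem is to bound the norm of
\[
S_N\colon\Dext\to\Dext,\qquad D\mapsto\sum_{n=1}^N a_ne^{-\lambda_ns}.
\]
For ordinary series Balasubramanian, Calado and Queff\'elec \cite{BCQ} proved $\|S_N\|=O(\log N)$, and Chen and Fu \cite{ChenFu} recently showed that this order is exact. The following estimate, valid for every frequency, is the main result of \cite{Schoolmann} (Theorem 3.2 there).

\begin{Schoolmannstheorem}
There is a universal constant $C$ such that for every frequency $\lambda$, every $N\in\mathbf N$ and every $0<k\le1$
\begin{equation}\label{kform}
\|S_N\|\le C\,\frac{\Gamma(k+1)}{k}\left(\frac{\lambda_{N+1}}{\lambda_{N+1}-\lambda_N}\right)^k.
\end{equation}
\end{Schoolmannstheorem}

Our aim is a simpler proof. It produces the estimate in its logarithmic form, which up to the constant is \eqref{kform} with the best choice of $k$.

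\begin{mainresult}
For every frequency $\lambda$ and every $N\in\mathbf N$
\[
\|S_N\|\le e+\log\frac{\lambda_{N+1}}{\lambda_{N+1}-\lambda_N}.
\]
In particular, \eqref{kform} holds with $C=e^2$.
\end{mainresult}

The earlier proofs that we know first express a weighted partial sum as an integral of $f$ over a vertical line. This takes some work, since $D$ need not converge absolutely anywhere. Schoolmann derives Perron's formula for Riesz means of order $k$ from Fourier inversion, and returns to partial sums through an inequality of Hardy and Riesz on fractional integrals. The simplest proof known to us is Bayart's \cite[Theorem 3.2]{Bayart}. He extends Saksman's vertical convolution formula to $\Dext$, applies it to a trapezoid by Fourier inversion, and estimates the $L_1$-norm of the resulting kernel. His proof of the formula rests on the theorem that $f$ is, on some half plane, a uniform limit of Dirichlet polynomials \cite[Theorem 41]{HardyRiesz}. Debrouwere and Tranoy \cite[Proposition 3.1]{DT} have since replaced that theorem by an argument with the Laplace transform, Plancherel's identity and mollification.

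We dispense with such a representation, and so there is no kernel to construct, justify or estimate. Multiply $f$ by $e^{\lambda_{N+1}s}$. The first $N$ terms are then bounded on the left half plane, and the remainder is bounded on the right half plane. Folding one half plane onto the other gives a harmonic function, which by the maximum principle is bounded by $\|D\|_\infty$. Cauchy's inequality bounds the derivative of its polynomial part by $\|D\|_\infty/\re s$, and integrating this bound gives the logarithm.

The individual devices are classical. Treating a partial sum on the left and the remainder on the right is familiar from Newman's proof of the prime number theorem \cite{Newman}. Behind Proposition \ref{reflection} are the Phragm\'en--Lindel\"of method and the well known fact that the holomorphic part of a bounded harmonic function is a Bloch function. Lemma \ref{polynomial} is a variant of the usual comparison between the supremum norm and the Bloch norm of a polynomial; for ordinary Dirichlet polynomials see Konyagin, Queff\'elec, Saksman and Seip \cite[\S4]{KQSS}. What we believe to be new is their combination into a proof of \eqref{kform}.

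Section \ref{basics} recalls the standard facts we use, and Section \ref{main} contains the proof. Section \ref{applications}, which is not needed for the main result, shows that the same argument gives the theorems of Bohr and Landau, as well as Bayart's refinement of \eqref{kform}.

\section{General Dirichlet series}\label{basics}

\subsection{Translation}
Let $D=\sum a_ne^{-\lambda_ns}\in\Dext$ have extension $f$, and let $\re w>0$. The translate $D_w:=\sum a_ne^{-\lambda_nw}e^{-\lambda_ns}$ belongs to $\Dext$ and satisfies $\|D_w\|_\infty\le\|D\|_\infty$. Its extension $f(w+\cdot)$ is continuous on the closed half plane $[Re\ge0]$.

\subsection{Abel summation}
Let $(\mu_n)$ be a frequency and $\sum c_n$ a convergent series, so that $A(x):=\sum_{\mu_n\le x}c_n$ is bounded. Letting $X\to\infty$ in the identity $\sum_{\mu_n\le X}c_ne^{-\mu_nz}=A(X)e^{-Xz}+z\int_0^XA(x)e^{-xz}\,dx$ gives
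\begin{equation}\label{abel}
\sum_n c_ne^{-\mu_nz}=z\int_0^\infty A(x)e^{-xz}\,dx,\qquad \re z>0.
\end{equation}
In particular, this sum is $O(|z|)$ on $[Re\ge1]$.

\subsection{The maximum principle}
We use it in the following form: \emph{if a complex valued function $u$ is bounded and continuous on a closed half plane and harmonic in its interior, then $|u|$ nowhere exceeds its supremum over the boundary line.} Indeed, we may assume that the half plane is $[Re\ge0]$. For $\varepsilon>0$ the subharmonic function $|u(s)|-\varepsilon\log|1+s|$ tends to $-\infty$ as $|s|\to\infty$, and so takes its maximum on the imaginary axis. Now let $\varepsilon\to0$.

\section{Main result and reflection of partial sums}\label{main}

\begin{theorem}\label{maintheorem}
Let $\lambda$ be any frequency, let $N\in\mathbf N$, and put $q:=\lambda_{N+1}/(\lambda_{N+1}-\lambda_N)$. Then for all $D=\sum a_ne^{-\lambda_ns}\in\Dext$ and $0<k\le1$
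\[
\sup_{[Re>0]}\left|\sum_{n=1}^Na_ne^{-\lambda_ns}\right|\le(e+\log q)\|D\|_\infty\le e^2\,\frac{\Gamma(k+1)}{k}\,q^k\,\|D\|_\infty.
\]
\end{theorem}

The proof has two ingredients. The first concerns the reversed partial sum and the normalized remainder,
\begin{equation}\label{QT}
Q(s):=\sum_{n=1}^Na_ne^{-(\lambda_{N+1}-\lambda_n)s},\qquad T(s):=e^{\lambda_{N+1}s}f(s)-Q(-s).
\end{equation}

\begin{proposition}\label{reflection}
Let $D\in\Dext$ have an extension $f$ which is continuous on $[Re\ge0]$, and let $N\ge0$. Then for $\re s>0$
\[
|Q(s)+T(\overline s)|\le\|D\|_\infty\qquad\text{and}\qquad|Q'(s)|\le\frac{\|D\|_\infty}{\re s}.
\]
\end{proposition}

The second leads from $Q'$ back to $Q$.

\begin{lemma}\label{polynomial}
Let $0<h\le b$, and let $Q(s)=\sum c_ne^{-\mu_ns}$ be a finite sum with all $\mu_n\in[h,b]$. If $|Q'(s)|\le B/\re s$ on $[Re>0]$, then
\[
|Q(0)|\le\Big(e+\log\frac bh\Big)B.
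\]
\end{lemma}

We deduce the theorem from these two statements and prove them afterwards.

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Fix $w\in[Re>0]$ and form $Q$ for the translate $D_w$. Its exponents lie between $h=\lambda_{N+1}-\lambda_N$ and $b=\lambda_{N+1}$. So Proposition \ref{reflection} and Lemma \ref{polynomial} give
\[
\left|\sum_{n=1}^Na_ne^{-\lambda_nw}\right|=|Q(0)|\le(e+\log q)\|D\|_\infty.
\]
For the second inequality note that $e+\log q\le\frac ek(1+k\log q)\le\frac ekq^k$ and $\Gamma(k+1)\ge\int_1^\infty e^{-t}\,dt=1/e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reflection}]
We first check that $T$ is bounded on $[Re\ge0]$. Choose $\sigma_0>0$ such that $D$ converges to $f$ on $[Re\ge\sigma_0]$. There
\[
T(s)=\sum_{n>N}a_ne^{-(\lambda_n-\lambda_{N+1})s},
\]
and so \eqref{abel}, with $z=s-\sigma_0$, shows that $T(s)=O(|s|)$ on $[Re\ge\sigma_0+1]$. On the strip $[0\le Re\le\sigma_0+1]$ the function $T$ is bounded by its definition \eqref{QT}. Hence $T(s)/(1+\varepsilon s)$ is bounded on $[Re\ge0]$ for each $\varepsilon>0$. By the maximum principle its modulus is at most $\sup_{t\in\mathbf R}|T(it)|<\infty$, and we let $\varepsilon\to0$.

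Consequently $u(s):=Q(s)+T(\overline s)$ is bounded and continuous on $[Re\ge0]$ and harmonic in the interior. On the imaginary axis $\overline s=-s$, so that $u(it)=e^{-i\lambda_{N+1}t}f(-it)$. The maximum principle gives $|u|\le\|D\|_\infty$, which is the first claim.

Now let $0<r<\re s$. Since $Q(s+re^{i\theta})$ is a power series in $e^{i\theta}$ and $T(\overline s+re^{-i\theta})$ is a power series in $e^{-i\theta}$, we have
\[
rQ'(s)=\frac1{2\pi}\int_0^{2\pi}u(s+re^{i\theta})e^{-i\theta}\,d\theta.
\]
Thus $r|Q'(s)|\le\|D\|_\infty$, and the second claim follows as $r\to\re s$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{polynomial}]
Since $h\le\mu_n\le b$, the function $e^{bs}Q'(s)$ is bounded on $[Re\le1/b]$, and $e^{hs}Q'(s)$ is bounded on $[Re\ge1/h]$. On the boundary lines their moduli are at most $ebB$ and $ehB$, respectively. By the maximum principle these bounds hold throughout the two half planes. As $Q(\sigma)\to0$ for $\sigma\to+\infty$, we conclude that
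\begin{align*}
|Q(0)|\le\int_0^\infty|Q'(\sigma)|\,d\sigma
&\le B\left(\int_0^{1/b}be^{1-b\sigma}\,d\sigma+\int_{1/b}^{1/h}\frac{d\sigma}\sigma+\int_{1/h}^\infty he^{1-h\sigma}\,d\sigma\right)\\
&=B\Big((e-1)+\log\frac bh+1\Big).\qedhere
\end{align*}
\end{proof}

This completes the proof of the main result.

\section{On Bohr's theorem}\label{applications}

Proposition \ref{reflection} also bounds the coefficients and the remainders of $D$. The coefficient bound, which shows that $\|\cdot\|_\infty$ is a norm, is obtained in \cite[Corollary 3.9]{Schoolmann} from almost periodicity. The remainder bound takes the place of the Bohr--Cahen formula used there.

\begin{corollary}\label{remainder}
Let $D=\sum a_ne^{-\lambda_ns}\in\Dext$ have extension $f$. Then $|a_n|\le\|D\|_\infty$ for all $n$, and for all $N\in\mathbf N$ and $\re s>0$
\[
|f(s)-S_N(D)(s)|\le(1+\|S_N\|)\,e^{-\lambda_{N+1}\re s}\,\|D\|_\infty.
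\]
\end{corollary}

\begin{proof}
Passing to $D_\varepsilon$ and letting $\varepsilon\to0$ afterwards, we may assume that $f$ is continuous on $[Re\ge0]$. Let $N\ge0$. As $\sigma\to+\infty$ we have $Q(\sigma)\to0$ and $T(\sigma)\to a_{N+1}$, the latter because the right hand side of \eqref{abel} tends to $A(0)$ as $z\to+\infty$. So Proposition \ref{reflection} gives $|a_{N+1}|\le\|D\|_\infty$.

Moreover, $T(s)=e^{\lambda_{N+1}s}\big(f(s)-S_N(D)(s)\big)$ is bounded on $[Re\ge0]$, and on the imaginary axis its modulus is at most $(1+\|S_N\|)\|D\|_\infty$. The maximum principle gives the second claim.
\end{proof}

\subsection{The conditions of Bohr and Landau}
We recover the quantitative versions of Bohr's theorem from \cite[\S4]{Schoolmann}.

\begin{corollary}
Under $(BC)$ we have $\|S_N\|=O(\lambda_N)$ as $N\to\infty$, and under $(LC)$ we have $\|S_N\|=O(e^{\delta\lambda_N})$ for every $\delta>0$. In both cases $\lambda$ satisfies Bohr's theorem.
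\end{corollary}

\begin{proof}
If $\lambda_{N+1}-\lambda_N\ge Ce^{-y}$ with $y\ge0$, then Theorem \ref{maintheorem} gives
\[
\|S_N\|\le e+\log\Big(1+\frac{\lambda_N}{\lambda_{N+1}-\lambda_N}\Big)\le e+y+\log\Big(1+\frac{\lambda_N}C\Big).
\]
Take $y=l\lambda_N$ or $y=e^{\delta\lambda_N}$. Uniform convergence on $[Re>\varepsilon]$ follows from Corollary \ref{remainder}, choosing $\delta<\varepsilon$ in the second case.
\end{proof}

\subsection{Wider gaps}
Bayart's estimate \cite[Theorem 3.2]{Bayart} compares $\lambda_N$ with an arbitrary later $\lambda_M$. We obtain it in the following explicit form.

\begin{corollary}
For every frequency $\lambda$ and all $M>N\ge1$
\[
\|S_N\|\le(e+1)(M-N)+\log\frac{\lambda_M}{\lambda_M-\lambda_N}.
\]
\end{corollary}

\begin{proof}
By translation and scaling it suffices to bound $|\sum_{n\le N}a_n|$ when $\|D\|_\infty\le1$ and $f$ is continuous on $[Re\ge0]$. Put $b=\lambda_M$, $h=\lambda_M-\lambda_N$, $m=M-N-1$ and $Q_1(s)=\sum_{n\le N}a_ne^{-(b-\lambda_n)s}$. Apply Proposition \ref{reflection} with $M-1$ in place of $N$. Then $Q-Q_1$ consists of $m$ terms, with exponents in $(0,h)$ and, by Corollary \ref{remainder}, coefficients of modulus at most $1$. Hence
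\[
|Q_1'(s)|\le\frac1{\re s}+mh,\qquad\re s>0.
\]
On the lines $[Re=1/b]$ and $[Re=1/h]$ this is at most $(1+m)/\re s$. So if we repeat the proof of Lemma \ref{polynomial} for $Q_1$, the two outer integrals are multiplied by $1+m$, and the middle one increases by at most $m$. This gives $|Q_1(0)|\le e(1+m)+m+\log(b/h)$, which implies the claim.
\end{proof}

\end{document}
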